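\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\claim}[2]{\bigskip\noindent(#1) {\em #2}\par\bigskip\noindent}

\title{A short proof of the rooted grid minor theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marx, Seymour and Wollan proved that if a set $Z$ of $k$ vertices cannot be cut off from a
tangle of large order by fewer than $k$ vertices, then that tangle has a large grid minor with
the members of $Z$ in $k$ consecutive positions along one side. We give a short derivation of
their theorem from the unrooted grid theorem. It consists of two applications of Menger's
theorem and one rerouting of paths, and needs no induction.
\end{abstract}

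\section{Introduction}

Graphs in this paper are finite. If $A,B$ are edge-disjoint subgraphs of $G$ with union $G$, then
$(A,B)$ is a {\em separation} of $G$, and its {\em order} is $|V(A\cap B)|$. For $\theta\ge 1$, a set
$\mathcal{T}$ of separations of order less than $\theta$ is a {\em tangle of order $\theta$} if
\begin{itemize}
\item whenever a separation $(A,B)$ has order less than $\theta$, either $(A,B)$ or $(B,A)$ is in $\mathcal{T}$;
\item no three members $(A_1,B_1),(A_2,B_2),(A_3,B_3)$ of $\mathcal{T}$, distinct or not, satisfy
$A_1\cup A_2\cup A_3=G$; and
\item no member $(A,B)$ of $\mathcal{T}$ satisfies $V(A)=V(G)$.
\end{itemize}
A {\em model} $\eta$ of a simple graph $H$ in $G$ assigns to the vertices $v$ of $H$ pairwise
vertex-disjoint non-null connected subgraphs $\eta(v)$ of $G$, and to each edge $uv$ of $H$ an edge
$\eta(uv)$ of $G$ joining $\eta(u)$ to $\eta(v)$. For $F\subseteq V(H)$ we write $\eta(F)$ for the
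union of the sets $V(\eta(v))$ with $v\in F$.

Let $\Gamma_n$ be the {\em $n\times n$ grid}: its vertices are $v_{i,j}$ $(1\le i,j\le n)$, and its
edges are the pairs $v_{i,j}v_{i+1,j}$ and $v_{i,j}v_{i,j+1}$. A {\em row} is the set of
vertices with a given first index, and a {\em column} is the set with a given second index.

We start from the grid theorem of Robertson and Seymour~\cite{GM5,GM10}, in the form in which it
is quoted in~\cite{MSW}.

\begin{thm}\label{grid}
Given $n\ge 1$, one can choose $K\ge 1$ so that the following holds. If a graph $G$ has a tangle
$\mathcal{T}$ of order at least $K$, then it has a model $\eta$ of $\Gamma_n$ such that no
$(A,B)\in\mathcal{T}$ of order less than $n$ satisfies $\eta(R)\subseteq V(A)$ for a row $R$ of $\Gamma_n$.
\end{thm}

Marx, Seymour and Wollan~\cite{MSW} deduced the following rooted version, and our purpose is to
simplify that deduction.

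\begin{thm}\label{main}
Given $g\ge k\ge 1$, one can choose $K\ge 1$ so that the following holds. Let $G$ be a graph with
a tangle $\mathcal{T}$ of order at least $K$, and let $Z$ be a set of $k$ vertices of $G$ such that
every $(A,B)\in\mathcal{T}$ with $Z\subseteq V(A)$ has order at least $k$. Then $G$ has a model $\mu$
of $\Gamma_g$ such that
\begin{itemize}
\item each of $\mu(v_{1,1}),\ldots,\mu(v_{k,1})$ contains a vertex of $Z$; and
\item no $(A,B)\in\mathcal{T}$ of order less than $g$ satisfies $\mu(R)\subseteq V(A)$ for a row $R$ of $\Gamma_g$.
\end{itemize}
\end{thm}

They attribute an implicit form of this to Reed~\cite{reed}. Their own proof is by induction on the
size of $G$, for a stronger statement in which part of the grid may be missing and the subgraphs
$\eta(v)$ may be disconnected. They reduce along separations of order $k$, delete and contract
edges, and then analyse the graph that remains using nested cycles of the grid. We need none of
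these steps. We do keep their use of $k+1$ candidate subgrids in disjoint sets of rows, and
their translation between tangles and rows (the proof of \ref{main2} below).

The argument closest to ours is due to Bruhn, Joos and Ulmer~\cite{BJU}, who link vertex sets to
subwalls of a wall. They take many disjoint paths to the wall, reroute them to miss a subwall,
and then show that no small cutset can shield that subwall. Their rerouting minimizes the number
of edges outside the wall. This is an old device (see the proof of the theorem of Jung and of
Larman and Mani in~\cite[Section 3.5]{diestel}), and \ref{reroute} below is a variant of their
Lemma~5. But their argument starts with on the order of $k^4$ paths to obtain $k$, whereas in
\ref{main} there are only $k$ paths, and none may be lost.

What lets us avoid the loss is to choose the cutsets before the paths. If every candidate
subgrid fails, each has a small cutset, and some column of the grid misses all these cutsets at
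once. We send $k$ paths from $Z$ to that column, and reroute them to miss one of the candidates.
Then one of the paths also misses the cutset of that candidate, which is impossible.

\section{The main proof}

A path may have just one vertex, and ``disjoint'' means vertex-disjoint. A set $W\subseteq V(G)$ is
{\em connected} if the induced subgraph $G[W]$ is connected. Note that if $\eta$ is a model of $H$
in $G$ and $F$ is connected in $H$, then $\eta(F)$ is connected in $G$.

Besides \ref{grid}, we assume only Menger's theorem: if $Y,Z\subseteq V(G)$ and there do not exist
$k$ disjoint paths from $Z$ to $Y$, then there is a separation $(A,B)$ of order less than $k$ with
$Z\subseteq V(A)$ and $Y\subseteq V(B)$; in particular, $V(A\cap B)$ meets every path from $Z$ to $Y$.
We begin with two easy lemmas.

\begin{thm}\label{side}
Let $(A,B)$ be a separation of $G$ of order less than $m$. Among any $m$ disjoint connected sets
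that all meet $V(A)$, one is a subset of $V(A)$.
\end{thm}
\Proof
One of the sets misses $V(A\cap B)$, and no edge joins $V(A)\setminus V(B)$ to $V(B)\setminus V(A)$.~\bbox

\begin{thm}\label{reroute}
Let $W_0,\ldots,W_k$ be disjoint connected sets in $G$, let $w_s\in W_s$ for $0\le s\le k$, and let
$Z\subseteq V(G)$. If there are $k$ disjoint paths from $Z$ to $\{w_0,\ldots,w_k\}$, then they can be
chosen so that one of $W_0,\ldots,W_k$ meets none of them.
\end{thm}
\Proof
Choose the paths to use as few edges outside $G[W_0]\cup\cdots\cup G[W_k]$ as possible. Some $w_s$
is not the last vertex of any of them. Suppose that $W_s$ meets one of the paths. Let $Q$ be a
shortest path of $G[W_s]$ from $w_s$ to their union, ending at a vertex $x$ of the path $P$ say.
Replace the part of $P$ after $x$ by $Q$. We again have $k$ disjoint paths from $Z$ to
$\{w_0,\ldots,w_k\}$. The added edges are in $G[W_s]$, while the discarded part ran from $W_s$ to
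some $w_t\notin W_s$, and so had an edge with exactly one end in $W_s$. This contradicts the
choice of the paths, and proves \ref{reroute}.~\bbox

Next we describe the candidate subgrids. Let $g\ge k\ge 1$, let $n=(k+1)g$, and let $\eta$ be a model
of $\Gamma_n$ in $G$. We cut the last $g$ columns of $\Gamma_n$ into $k+1$ squares
$$F_s=\{v_{i,j}:\ sg<i\le sg+g,\ \ kg<j\le kg+g\}\qquad(0\le s\le k),$$
and put $G_s=G\setminus\eta(F_s)$. For $1\le i\le n$, let $e_i=\eta(v_{i,kg}v_{i,kg+1})$ be the edge by
which the $i$th row enters its square, and let $y_i$ be the end of $e_i$ in $\eta(v_{i,kg})$. Finally, let
$$Y_s=\{y_{sg+1},\ldots,y_{sg+k}\}\subseteq V(G_s).$$

\begin{thm}\label{link}
With this notation, let $Z\subseteq V(G)$, and assume that no separation $(A,B)$ of $G$ of order less
than $k$ has $Z\subseteq V(A)$ and $\eta(R)\subseteq V(B)$ for a row $R$ of $\Gamma_n$. Then for some $s$
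there are $k$ disjoint paths of $G_s$ from $Z$ to $Y_s$.
\end{thm}
\Proof
Suppose not. For each $s$, Menger's theorem, applied in $G_s$ to $Z\cap V(G_s)$ and $Y_s$, gives a set
$X_s$ of at most $k-1$ vertices that meets every path of $G_s$ from $Z$ to $Y_s$. Since
$$|X_0\cup\cdots\cup X_k|\le (k+1)(k-1)<kg,$$
there is a column $C$ among the first $kg$ such that $\eta(C)$ misses all of $X_0,\ldots,X_k$.

\claim{1}{For each $s$, the set $X_s$ meets every path of $G_s$ from $Z$ to $\eta(C)$.}
The $k$ sets $L_i=\eta(\{v_{i,1},\ldots,v_{i,kg}\})$ with $sg<i\le sg+k$ are disjoint, so one of them,
say $L_i$, misses $X_s$. Then $L_i\cup\eta(C)$ is a connected set in $G_s\setminus X_s$, and it
contains $y_i\in Y_s$. Thus if $G_s\setminus X_s$ had a path from $Z$ to $\eta(C)$, it would have one
from $Z$ to $Y_s$. This proves (1).

\bigskip
For $0\le s\le k$, let $W_s$ be the union of the sets $\eta(R)$ over the $g$ rows $R$ that meet $F_s$,
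and choose $w_s\in W_s\cap\eta(C)$. The sets $W_0,\ldots,W_k$ are disjoint and connected, and
$\eta(F_s)\subseteq W_s$.

\claim{2}{There are $k$ disjoint paths of $G$ from $Z$ to $\{w_0,\ldots,w_k\}$.}
Otherwise, by Menger's theorem, some separation $(A,B)$ of order less than $k$ has $Z\subseteq V(A)$
and $w_0,\ldots,w_k\in V(B)$. By \ref{side}, applied to $(B,A)$, some $W_s$ is a subset of $V(B)$. But
$W_s$ includes $\eta(R)$ for a row $R$, contrary to the hypothesis. This proves (2).

\bigskip
By \ref{reroute}, we may choose the paths in (2) so that they all miss some $W_s$. Then they are $k$
disjoint paths of $G_s$ from $Z$ to $\eta(C)$. Since $|X_s|<k$, one of them misses $X_s$, contrary
to (1). This proves \ref{link}.~\bbox

It remains to deduce \ref{main}. We state it again, with the value of $K$ made explicit.

\begin{thm}\label{main2}
Let $g\ge k\ge 1$, and let $K\ge k$ satisfy \ref{grid} for $n=(k+1)g$. Let $G$ be a graph with a tangle
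$\mathcal{T}$ of order at least $K$, and let $Z$ be a set of $k$ vertices of $G$ such that every
$(A,B)\in\mathcal{T}$ with $Z\subseteq V(A)$ has order at least $k$. Then $G$ has a model $\mu$ of
$\Gamma_g$ such that
\begin{itemize}
\item each of $\mu(v_{1,1}),\ldots,\mu(v_{k,1})$ contains a vertex of $Z$; and
\item no $(A,B)\in\mathcal{T}$ of order less than $g$ satisfies $\mu(R)\subseteq V(A)$ for a row $R$ of $\Gamma_g$.
\end{itemize}
\end{thm}
\Proof
Let $\eta$ be the model of $\Gamma_n$ given by \ref{grid}. If $(A,B)$ is a separation of order less than
$k$ with $Z\subseteq V(A)$, then $(A,B)\notin\mathcal{T}$, so $(B,A)\in\mathcal{T}$, and hence $V(B)$ does
not include $\eta(R)$ for any row $R$. Thus \ref{link} applies, and for some $s$ there are disjoint paths
$P_1,\ldots,P_k$ of $G_s$, where $P_i$ runs from $Z$ to $y_{sg+i}$.

Restrict $\eta$ to the subgrid induced on $F_s$, renaming $v_{sg+i,kg+j}$ as $v_{i,j}$, and for
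$1\le i\le k$ add $P_i$ and the edge $e_{sg+i}$ to the subgraph assigned to $v_{i,1}$. Since the paths
are disjoint from each other and from $\eta(F_s)$, the result is a model $\mu$ of $\Gamma_g$, and it
satisfies the first bullet.

For the second, suppose that $(A,B)\in\mathcal{T}$ has order less than $g$, and $\mu(R)\subseteq V(A)$ for
some row $R$ of $\Gamma_g$. Then $\eta(C)$ meets $V(A)$ for each of the last $g$ columns $C$ of $\Gamma_n$,
and so by \ref{side} one of these sets $\eta(C)$ is a subset of $V(A)$. Consequently $\eta(R')$ meets
$V(A)$ for every row $R'$ of $\Gamma_n$, and by \ref{side} again, one of the sets $\eta(R')$ is a subset
of $V(A)$. Since $g\le n$, this contradicts the choice of $\eta$, and proves \ref{main2}.~\bbox

\end{document}
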